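\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\title[Strongly locally $\varphi$-symmetric spaces]{Strongly locally $\varphi$-symmetric contact metric manifolds and their canonical fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\kk}{\kappa}
\newcommand{\tM}{\widetilde{M}}

\begin{document}

\begin{abstract}
We prove that a non-Sasakian contact metric manifold whose characteristic reflections are local isometries is a $(\kappa,\mu)$-space, answering a question of Boeckx. We then classify the complete manifolds of this kind, for every value of the Boeckx invariant and without assuming simple connectivity. This extends a theorem of Loiudice and Lotta. In particular, we list the homogeneous spaces, and we show that a compact space of dimension $2n+1$ and Boeckx invariant $I$ exists if and only if $I\neq-1$ or $n\leqslant3$.
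\end{abstract}

\maketitle

\section{Introduction}

Very few contact metric manifolds are locally symmetric \cite{BC06}, and several well known classes have been introduced as substitutes. One may ask, for instance, that the reflections with respect to the integral curves of the Reeb field $\xi$ be local isometries. The manifold is then called \emph{strongly locally $\varphi$-symmetric} \cite{BV,BBV}. In the Sasakian case this gives back the locally $\varphi$-symmetric spaces of Takahashi, which fiber locally over Hermitian symmetric spaces \cite{Tak,BlV}. Alternatively, following Blair, Koufogiorgos and Papantoniou \cite{BKP}, one may impose the curvature condition
\begin{equation}\label{km}
R(X,Y)\xi=\kk\big(\eta(Y)X-\eta(X)Y\big)+\mu\big(\eta(Y)hX-\eta(X)hY\big),
\end{equation}
where $\kk,\mu$ are constants and $2h=\mathcal L_\xi\varphi$. This defines the \emph{contact metric $(\kk,\mu)$-spaces}.

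Boeckx proved that the non-Sasakian $(\kk,\mu)$-spaces are strongly locally $\varphi$-symmetric \cite{B99}. Whether the converse holds is the question addressed in \cite{B06}, where he answered it affirmatively for manifolds whose \emph{contact metric structure} is locally homogeneous. The three-dimensional case was treated by Calvaruso, Perrone and Vanhecke \cite{CPV}, and a theorem of Dileo and Lotta \cite{DL} covers the case of reflections which are also $CR$ maps. To our knowledge the general question has remained open. The difficulty is that an isometric reflection is only known to preserve $\xi$ along its own axis.

\smallskip
Locally, a non-Sasakian $(\kk,\mu)$-space of dimension $2n+1$ is determined up to $\mathcal D$-homothety by the \emph{Boeckx invariant} \cite{B00}
$$I=\frac{1-\mu/2}{\sqrt{1-\kk}}.$$
Loiudice and Lotta \cite{LL} classified the complete, simply connected $(\kk,\mu)$-spaces with $I\ne\pm1$ as homogeneous manifolds, by means of the canonical fibration $M\to M/\xi$. Their models are built on $SO(n+2)/SO(n)$, $SO(n+1,1)/SO(n)$ and $SO(n,2)/SO(n)$. For $I=\pm1$ there are models in \cite{BKP,B00,LL18,CHKTT}, and the relevant Lie algebras also occur in the classification of simply connected sub-Riemannian symmetric spaces \cite{BFG}.

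\smallskip
The purpose of this paper is to remove three hypotheses from the classification of \cite{LL}: the curvature condition \eqref{km}, the restriction $I\neq\pm1$, and simple connectivity.

First, in Theorem~\ref{char} we answer Boeckx's question: \emph{every non-Sasakian strongly locally $\varphi$-symmetric contact metric manifold is a $(\kk,\mu)$-space}. No homogeneity or completeness is assumed. The idea is to study the distribution spanned by $\xi$ and its images under the connected isotropy groups of the metric. If its rank is one, the reflections are automorphisms. Otherwise the isotropy contains a full rotation group, and this determines $R(X,Y)\xi$.

Next we realize all the simply connected models as quotients $G/O(n)$, using a single family of matrix groups, where $G$ is the full automorphism group. In Theorem~\ref{main} we classify the complete spaces by discrete subgroups of $G$, and we list the homogeneous ones. In the last section we describe the compact spaces and decide when they exist (Theorems~\ref{structure} and~\ref{existence}). For $n\geqslant2$ the outcome is the following.

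\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
Invariant & Group $G$ & Base space & Compact forms\\ \hline
$I>1$ & $O(n+2)$ & $SO(n+2)/(SO(n)\times SO(2))$ & all $n$\\ \hline
$I=1$ & $O(n+1)\ltimes\R^{n+1}$ & $TS^n$ & all $n$\\ \hline
$|I|<1$ & $O^+(n+1,1)$ & $SO_0(n+1,1)/(SO(n)\times SO_0(1,1))$ & all $n$\\ \hline
$I=-1$ & $O^+(n,1)\ltimes\R^{n,1}$ & $T\HH^n$ & only $n\leqslant3$\\ \hline
$I<-1$ & $\widetilde O^+(n,2)$ & $SO_0(n,2)/(SO(n)\times SO(2))$ & all $n$\\ \hline
\end{tabular}
\end{center}

\medskip
Here $O^+(p,q)$ is the subgroup of $O(p,q)$ preserving the orientation of the maximal negative definite subspaces, and the tilde denotes an infinite cyclic covering. The five rows are the five classes distinguished in \cite{CM} by means of Legendre foliations. We shall see that for a compact manifold the row is determined by the fundamental group.

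\section{Preliminaries}

All manifolds are connected. A \emph{contact metric structure} $(\varphi,\xi,\eta,g)$ on $M^{2n+1}$, $n\geqslant1$, satisfies
$$\varphi^2=-\id+\eta\otimes\xi,\qquad \eta=g(\cdot,\xi),\qquad \eta(\xi)=1,\qquad d\eta(X,Y)=g(X,\varphi Y),$$
where $2d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$. Isomorphisms are required to preserve all four tensors, and $M$ is \emph{homogeneous} if its automorphism group is transitive. We set
$$D=\ker\eta,\qquad h=\tfrac12\mathcal L_\xi\varphi,\qquad \ell X=R(X,\xi)\xi .$$
The operator $h$ is symmetric, annihilates $\xi$ and anticommutes with $\varphi$. Moreover \cite[Chapters 6 and 7]{Blair},
\begin{gather}
\nabla_X\xi=-\varphi X-\varphi hX,\label{nxi}\\
\varphi\ell\varphi-\ell=2(h^2+\varphi^2),\qquad \nabla_\xi h=\varphi-\varphi h^2-\varphi\ell.\label{ell}
\end{gather}
By \eqref{nxi} we have $\mathcal L_\xi h=\nabla_\xi h+2\varphi h+2\varphi h^2$, and therefore
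\begin{equation}\label{ell2}
\ell=(\id+h)^2+\varphi\,\mathcal L_\xi h\qquad\text{on }D.
\end{equation}

For a unit vector $e$ of a Euclidean space, put $s_e(X)=2\langle X,e\rangle e-X$. The integral curves of $\xi$ are geodesics, so the definition recalled in the introduction can be stated as follows.

\begin{definition}
$M$ is \emph{strongly locally $\varphi$-symmetric} if for each $p\in M$ there is a local isometry $\sigma_p$ of $g$ which fixes $p$ and has differential $s_{\xi_p}$ at $p$.
\end{definition}

In this case, for $X,Y\in D_p$ the vector $R(X,Y)\xi$ is fixed by $s_{\xi_p}$ and orthogonal to $\xi$, hence it is zero. Thus for all $X,Y$
\begin{equation}\label{Rxi}
R(X,Y)\xi=\eta(Y)\ell X-\eta(X)\ell Y .
\end{equation}
Consequently such a manifold satisfies \eqref{km} if and only if $\ell=\kk\id+\mu h$ on $D$. By \eqref{ell2}, it is Sasakian when $h\equiv0$.

\begin{theorem}[\cite{BKP,B99,B00}]\label{boeckx}
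A non-Sasakian $(\kk,\mu)$-space has $\kk<1$, and $h|_D$ has eigenvalues $\pm\lambda$, where $\lambda=\sqrt{1-\kk}$. It is strongly locally $\varphi$-symmetric. Two complete, simply connected such spaces with the same $n,\kk,\mu$ are isomorphic.
\end{theorem}

\begin{theorem}[\cite{BC05}]\label{bc}
If $h\not\equiv0$ and $g((\nabla_Xh)Y,Z)=0$ for all $X,Y,Z\in D$, then $M$ is a $(\kk,\mu)$-space.
\end{theorem}

The $\mathcal D$-homothetic deformation $(\varphi,\xi/t,t\eta,tg+t(t-1)\eta\otimes\eta)$, $t>0$, of a non-Sasakian $(\kk,\mu)$-space is a space of the same kind. It has the same invariant $I$ and the same automorphisms, while $\lambda$ becomes $\lambda/t$. The unit tangent bundle of a space of constant curvature $c\neq1$ is a $(\kk,\mu)$-space with $I=(1+c)/|1-c|$, see \cite{BKP,B00}.

\smallskip
For a point $p$ of a Riemannian manifold, let $K_p\subset O(T_pM)$ be the group of differentials of the local isometries fixing $p$. The first assertion below is due to Pr\"ufer, Tricerri and Vanhecke \cite{PTV}. For the second one see \cite{Singer,Nomizu,Tricerri}.

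\begin{theorem}\label{ptv}
A Riemannian manifold all of whose scalar Weyl invariants (complete contractions of products of the tensors $\nabla^jR$) are constant is locally homogeneous. In a locally homogeneous Riemannian manifold the local Killing fields span each tangent space, and $K_p$ is the common stabilizer of the tensors $(\nabla^jR)_p$, $j\geqslant0$. In particular $K_p$ is compact.
\end{theorem}

Finally, the last section uses the following classical facts; see \cite{Rag,Morris,Borel,Serre}. Here $S$ is a connected linear semisimple Lie group without compact factors.
\begin{enumerate}[(L1)]
\item \emph{Borel density.} Let $H\subset S$ be a closed subgroup such that $S/H$ has a finite invariant measure. In a finite-dimensional representation of $S$, the $H$-invariant vectors and subspaces are $S$-invariant. If $S$ has trivial center, a lattice of $S$ has no nontrivial abelian normal subgroup.
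\item \emph{Auslander} \cite[Theorem 8.24]{Rag}. If $V$ is a closed connected solvable normal subgroup of a Lie group $G$ and $\Gamma\subset G$ is discrete, then the closure of the image of $\Gamma$ in $G/V$ has solvable identity component.
\item \emph{Borel, Selberg.} $S$ has cocompact lattices. Finitely generated linear groups over $\R$ are virtually torsion-free.
\item \emph{Borel--Harish-Chandra, Mostow--Tamagawa.} If an integral quadratic form $\Phi$ is anisotropic over $\mathbb Q$, then $SO(\Phi,\Z)$ is cocompact in $SO(\Phi,\R)$.
\item \emph{Meyer.} An indefinite rational quadratic form in at least five variables has a nontrivial rational zero.
\end{enumerate}

\section{A characterization of $(\kk,\mu)$-spaces by reflections}

In this section we show that isometric reflections force the condition \eqref{km}. We begin with some linear algebra.

Let $V$ be a Euclidean space and let $K\subset O(V)$ be a compact group with Lie algebra $\mathfrak k$. A unit vector $e$ will be called an \emph{axis} if $s_e\in K$. For an axis $e$ we set
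$$W(e)=\R e\oplus\mathfrak k\,e.$$
We write $(x\wedge y)z=\langle y,z\rangle x-\langle x,z\rangle y$.

\begin{lemma}\label{axes}
Let $e$ be an axis.
\begin{enumerate}[(a)]
\item $K$ contains $SO(W(e))$, acting trivially on $W(e)^\perp$.
\item Every unit vector $e'\in W(e)$ is an axis, and $W(e')=W(e)$.
\item Every axis sufficiently close to $e$ belongs to $W(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\in\mathfrak k$. The skew-symmetric operator $A-Ae\wedge e$ annihilates $e$, so it commutes with $s_e$, whereas $Ae\wedge e$ anticommutes with $s_e$. Hence
$$2\,Ae\wedge e=A-s_eAs_e\in\mathfrak k .$$
Thus $x\wedge e\in\mathfrak k$ for every $x\in\mathfrak ke$. Since $[x\wedge e,y\wedge e]=-x\wedge y$ for $x,y\perp e$, we get $\mathfrak{so}(W(e))\subset\mathfrak k$. This proves (a).

For (b), write $e'=\pm Te$ with $T\in SO(W(e))\subset K$. Then $s_{e'}=Ts_eT^{-1}\in K$ and $W(e')=TW(e)=W(e)$.

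For (c), let $e'\ne e$ be an axis close to $e$. Then $s_{e'}s_e\in K$ is a small nontrivial rotation in the plane spanned by $e,e'$, and is the identity on the orthogonal complement. Its logarithm is a nonzero multiple of $e'\wedge e$. Since $K$ is closed, this logarithm lies in $\mathfrak k$ when $e'$ is close enough to $e$. Therefore $e'-\langle e',e\rangle e=(e'\wedge e)e\in\mathfrak ke$.
\end{proof}

\begin{lemma}\label{distr}
Let $M$ be strongly locally $\varphi$-symmetric. Then $(M,g)$ is locally homogeneous. The subspaces $W_p:=W(\xi_p)$, defined by means of the groups $K_p$, form a smooth distribution $W$ with the following properties.
\begin{enumerate}[(a)]
\item A local isometry $f$ such that $df(W_p)=W_{f(p)}$ preserves $W$ near $p$.
\item Every point can be mapped to any nearby point by a local isometry preserving $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
A scalar Weyl invariant $F$ is preserved by $\sigma_p$, so $dF_p$ vanishes on $D_p$ for all $p$. Since $D$ is bracket generating, $F$ is constant. Hence Theorem~\ref{ptv} applies, and $\xi_p$ is an axis of the compact group $K_p$.

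Fix $p$. By composing the flows of local Killing fields which form a basis at $p$, we obtain local isometries $f_q$ with $f_q(p)=q$ and $f_p=\id$, depending smoothly on $q$ near $p$. Put $\theta_q=(df_q)_p$, so that $K_q=\theta_qK_p\theta_q^{-1}$. The vector $\theta_q^{-1}\xi_q$ is an axis of $K_p$ close to $\xi_p$. By Lemma~\ref{axes}(b),(c),
\begin{equation}\label{theta}
W_q=\theta_qW(\theta_q^{-1}\xi_q)=\theta_qW_p .
\end{equation}
So $W$ is smooth and of constant rank.

Let $f$ be as in (a), and let $\theta'$ be the analogous family at $p'=f(p)$. For $q$ near $p$, the vector $(\theta'_{f(q)})^{-1}df(\xi_q)$ is an axis of $K_{p'}$ close to the unit vector $df(\xi_p)\in W_{p'}$. By Lemma~\ref{axes} it lies in $W_{p'}$. Hence $df(\xi_q)\in W_{f(q)}$, and $df(W_q)=W(df(\xi_q))=W_{f(q)}$. This proves (a). Property (b) follows from (a) and \eqref{theta}.
\end{proof}

\begin{theorem}\label{char}
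For a non-Sasakian contact metric manifold $M$ the following conditions are equivalent:
\begin{enumerate}[(a)]
\item $M$ is a contact metric $(\kk,\mu)$-space.
\item $M$ is strongly locally $\varphi$-symmetric.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b) is part of Theorem~\ref{boeckx}. Assume (b). Then $h\not\equiv0$, because $M$ is not Sasakian. Let $k$ be the rank of $W$.

\smallskip
\emph{The case $k=1$.} By Lemma~\ref{distr}(a), $\sigma_p$ preserves $\R\xi$ near $p$. As it fixes $\xi_p$, it preserves $\xi$. Being an isometry, it then preserves $\eta$, $d\eta$, $\varphi$ and $h$. Since $d\sigma_p=-\id$ on $D_p$, we obtain $g((\nabla_Xh)Y,Z)=0$ for $X,Y,Z\in D_p$, and Theorem~\ref{bc} gives (a).

\smallskip
From now on $k\geqslant2$. Put $N=W^\perp\subset D$ and consider the tensors
$$\alpha(X,Y)=(\nabla_XY)^N\quad(X,Y\in W),\qquad \beta(Z,Z')=(\nabla_ZZ')^W\quad(Z,Z'\in N),$$
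where superscripts denote orthogonal projections. By Lemmas~\ref{axes} and~\ref{distr}(a), the tensors $\alpha_p$, $\beta_p$ and $R_p$ are invariant under $SO(W_p)$ and under $s_e$ for every unit vector $e\in W_p$.

The group $SO(W_p)$ acts trivially on $N_p$ and fixes no nonzero vector of $W_p$. Hence $\beta=0$. In particular $N$ is an integrable subbundle of $D$, so its rank is at most $n$. Thus
\begin{equation}\label{rank}
k\geqslant n+1.
\end{equation}
Moreover $\alpha(e,e)=s_e\alpha(e,e)=-\alpha(e,e)$ for every unit vector $e\in W_p$, so $\alpha$ is skew-symmetric.

\smallskip
\emph{The case $k\geqslant3$.} Given $X,Y\in W_p$, choose a unit vector $e\in W_p$ orthogonal to both. Then $\alpha(X,Y)=\alpha(s_eX,s_eY)=s_e\alpha(X,Y)=-\alpha(X,Y)$. Hence $\alpha=\beta=0$, that is, $W$ and $N$ are parallel and $M$ is locally a Riemannian product. By invariance under $SO(W_p)$, all planes in $W_p$ have the same sectional curvature $c$, which is constant by Lemma~\ref{distr}(b). As $\xi\in W$, we get
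$$R(X,Y)\xi=c\big(\eta(Y)X^W-\eta(X)Y^W\big).$$
If $N=0$, this is \eqref{km} with $(\kk,\mu)=(c,0)$.

Otherwise let $0\neq Z\in N$. Since $\nabla_X\xi\in W$, formula \eqref{nxi} gives, for every $X$,
$$0=g(\nabla_X\xi,Z)=g(X,\varphi Z+h\varphi Z).$$
So $h\varphi Z=-\varphi Z$ and $hZ=Z$. This holds for all $Z\in N$, and $h$ is symmetric, so $\varphi Z$ is orthogonal to $N$. It follows that $\ell Z=0$ and $\ell\varphi Z=c\,\varphi Z$. Applying the first identity in \eqref{ell} to $Z$ we find
$$-cZ=2(h^2+\varphi^2)Z=0 .$$
Thus $c=0$, and \eqref{km} holds with $(\kk,\mu)=(0,0)$.

\smallskip
\emph{The case $k=2$.} By \eqref{rank}, $n=1$. Let $Z$ be a local unit section of $N$ and put $E=\varphi Z$, so that $\{\xi,E\}$ is an orthonormal frame of $W$. From $\beta=0$ and \eqref{nxi} we obtain $0=g(\nabla_Z\xi,Z)=g(hZ,E)$. Hence $hZ=\nu Z$ and $hE=-\nu E$, where $\nu=g(hZ,Z)$ is a globally defined function. Again by \eqref{nxi},
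$$\alpha(E,\xi)=(1-\nu)Z.$$
As $\alpha$ is skew-symmetric, $|\alpha|^2=2(1-\nu)^2$. This is constant by Lemma~\ref{distr}(b). So $\nu$ is constant, and $\nu\neq0$ because $h\not\equiv0$.

The map $s_E$ fixes $E$ and reverses $\xi$ and $Z$, whence $g(\ell Z,E)=0$. The number $g(\ell E,E)$ is the sectional curvature of $W$, and invariance under $SO(W_p)$ gives $g(\ell Z,Z)=\frac12\mathrm{Ric}(Z,Z)$. Both depend only on $g$ and $W$, so they are constant by Lemma~\ref{distr}(b). Therefore $\ell=\kk\id+\mu h$ on $D$ for suitable constants, and \eqref{Rxi} gives (a).
\end{proof}

\section{The model spaces and their canonical fibrations}

We now construct a model for each $n\geqslant1$, $\kk<1$ and $\mu\in\R$, and we determine its automorphisms and its base space. The construction is that of \cite[Section 5]{LL}, with the parameters placed in the Lie bracket so that $I=\pm1$ is included. Set $\lambda=\sqrt{1-\kk}$ and
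$$a=2-\mu+2\lambda=2\lambda(I+1),\qquad b=2-\mu-2\lambda=2\lambda(I-1).$$
For $u\in\R^n$ consider the following matrices of order $n+2$:
$$P_u=\begin{pmatrix}0&u&0\\-au^T&0&0\\0&0&0\end{pmatrix},\quad
Q_u=\begin{pmatrix}0&0&u\\0&0&0\\-bu^T&0&0\end{pmatrix},\quad
J=\frac12\begin{pmatrix}0&0&0\\0&0&-a\\0&b&0\end{pmatrix}.$$
We embed $O(n)$ by $A\mapsto\diag(A,1,1)$. It fixes $J$ and acts in the standard way on the index of $P_u$ and $Q_u$. One computes
\begin{equation}\label{br}
\begin{gathered}
{}[P_u,P_v]=-a\,u\wedge v,\qquad[Q_u,Q_v]=-b\,u\wedge v,\qquad[P_u,Q_v]=2\langle u,v\rangle J,\\
[J,P_u]=\tfrac a2Q_u,\qquad[J,Q_u]=-\tfrac b2P_u .
\end{gathered}
\end{equation}
Thus, setting $\mathfrak b=\{P_u+Q_v\}$ and $\mathfrak m=\R J\oplus\mathfrak b$, the space $\mathfrak g=\mathfrak{so}(n)\oplus\mathfrak m$ is a Lie algebra. Let $L$ be the group generated by $\exp\mathfrak g$ and $O(n)$, and let $M_0=L/O(n)$.

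Conjugation by $\diag(1_n,r,s)$ replaces $(a,b)$ by $(r^2a,s^2b)$. So the pair $(L,O(n))$ depends, up to conjugacy, only on the signs of $a$ and $b$. The possibilities are these:

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Invariant & Signs & $L$ & $M_0$\\ \hline
$I>1$ & $(+,+)$ & $O(n+2)$ & $T_1S^{n+1}$\\
$I=1$ & $(+,0)$ & $O(n+1)\ltimes\R^{n+1}$ & $T_1\R^{n+1}$\\
$|I|<1$ & $(+,-)$ & $O^+(n+1,1)$ & $T_1\HH^{n+1}$\\
$I=-1$ & $(0,-)$ & $O^+(n,1)\ltimes\R^{n,1}$ & $\R^{n,1}\times\HH^n$\\
$I<-1$ & $(-,-)$ & $O^+(n,2)$ & $SO_0(n,2)/SO(n)\cong S^1\times\R^{2n}$\\ \hline
\end{tabular}
\end{center}

\smallskip
We define $L$-invariant tensors on $M_0$ by their values on $\mathfrak m=T_oM_0$:
$$\xi=J,\qquad\varphi P_u=Q_u,\qquad\varphi Q_u=-P_u,\qquad\varphi J=0,$$
$$|tJ+P_u+Q_v|^2=t^2+|u|^2+|v|^2,\qquad\eta=g(\cdot,\xi).$$
Let $\tM=\tM(n,\kk,\mu)$ be the universal covering of $M_0$ with the lifted tensors. Let $G$ be the group of all lifts to $\tM$ of elements of $L$, and let $\rho:G\to L$ be the projection. Then $\tM=G/O(n)$, and $G$ has two components. For $n\geqslant2$ and $I\geqslant-1$ we have $\tM=M_0$ and $G=L$. For $I<-1$ the passage to the covering is necessary in every dimension.

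\begin{proposition}\label{model}
$\tM$ is a complete contact metric $(\kk,\mu)$-space, and $G$ is its full automorphism group.
\end{proposition}

\begin{proof}
On $\mathfrak m$ we have $2d\eta(X,Y)=-\eta([X,Y]_{\mathfrak m})$. By \eqref{br} this gives $d\eta(X,Y)=g(X,\varphi Y)$, so the structure is contact metric. It is complete because it is homogeneous. The element $-1_n\in O(n)$ acts on $\mathfrak m$ as $s_J$, so \eqref{Rxi} holds.

The Reeb flow of $M_0$ is $xO(n)\mapsto x\exp(tJ)O(n)$. Hence $(\mathcal L_\xi T)_o=[\ad J,T_o]$ for any invariant $(1,1)$-tensor $T$. Using $a-b=4\lambda$, we get
$$hP_u=\lambda P_u,\quad hQ_u=-\lambda Q_u,\quad(\mathcal L_\xi h)P_u=\lambda aQ_u,\quad(\mathcal L_\xi h)Q_u=\lambda bP_u .$$
By \eqref{ell2}, the operator $\ell$ acts on $P_u$ and $Q_u$ by the scalars
$$(1+\lambda)^2-\lambda a=\kk+\mu\lambda,\qquad(1-\lambda)^2+\lambda b=\kk-\mu\lambda .$$
So $\ell=\kk\id+\mu h$ on $D$, which proves \eqref{km}.

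The differential of an automorphism fixing $o$ is orthogonal, fixes $J$, and commutes with $h$ and $\varphi$. It is therefore induced by an element of $O(n)$. Since an isometry is determined by its $1$-jet and $G$ is transitive, every automorphism lies in $G$.
\end{proof}

Let $\psi_t$ be the Reeb flow of $\tM$; it commutes with $G$. Let $B$ be the space of its orbits.

\begin{proposition}\label{base}
$B$ is a simply connected affine symmetric space. For $n\geqslant2$ it is the space displayed in the introduction, and for $n=1$ it is the universal covering of that space. It carries an invariant $(1,1)$-tensor $\mathcal F$, of rank at least $n$, such that
$$\mathcal F^2=\lambda^2(1-I^2)\id,\qquad\bar R(\mathcal FX,Y)=-\bar R(X,\mathcal FY),$$
where $\bar R$ is the curvature of $B$.
\end{proposition}

\begin{proof}
Let $\bar H\subset G^0$ be the connected subgroup with Lie algebra $\bar{\mathfrak h}=\mathfrak{so}(n)\oplus\R J$. It is closed, being the identity component of the preimage of the closed subgroup $SO(n)\times\exp(\R J)$ of $L$. We have $B=G^0/\bar H$, which is simply connected because the fibers of $\tM\to B$ are connected. By \eqref{br}, the decomposition $\mathfrak g=\bar{\mathfrak h}\oplus\mathfrak b$ is symmetric.

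The space $B$ is the universal covering of $L^0/(SO(n)\times\exp(\R J))$. For $I\neq\pm1$ this is the quotient in the table. For $I=1$ it is the space of oriented lines of $\R^{n+1}$, that is, $TS^n$. For $I=-1$ it is the space of timelike lines of $\R^{n,1}$, that is, $T\HH^n$. All of these are simply connected when $n\geqslant2$.

Since $J$ is central in $\bar{\mathfrak h}$, the operator $\ad J|_{\mathfrak b}$ defines an invariant tensor $\mathcal F$. By \eqref{br}, its rank is at least $n$ and its square is $-\frac{ab}{4}\id=\lambda^2(1-I^2)\id$. For $X,Y\in\mathfrak b$ we have $[\mathcal FX,Y]+[X,\mathcal FY]=[J,[X,Y]]=0$. The last identity follows because $\bar R(X,Y)=-\ad[X,Y]$.
\end{proof}

For $I\neq\pm1$, a multiple of $\mathcal F$ is the standard twisted complex or para-complex structure of \cite{LL}. For $I=\pm1$ it degenerates to an almost tangent structure, that is, $\ker\mathcal F=\operatorname{im}\mathcal F$.

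\section{Complete and homogeneous spaces}

In this section we obtain the classification. The homogeneous spaces are governed by the discrete normal subgroup
$$C=\rho^{-1}(L\cap\{\pm1\})\subset G .$$
When $|I|>1$ we put $\tau=2\pi/\sqrt{ab}$.

\begin{lemma}\label{center}
An element $\gamma\in G$ has a transitive centralizer if and only if $\gamma\in C$. The group $C$ is cyclic and acts freely on $\tM$. More precisely:
\begin{enumerate}[(a)]
\item If $|I|>1$, then $C$ is generated by $\psi_\tau$. It is infinite for $I<-1$. For $I>1$ it has order $2$ if $n\geqslant2$, and order $4$ if $n=1$.
\item If $|I|\leqslant1$, then $C$ is trivial, except that $C\cong\Z$ when $n=1$ and $I\ne-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Being discrete and normal, $C$ commutes with the transitive group $G^0$. In particular it acts freely.

Conversely, suppose that the centralizer $Z$ of $\gamma$ is transitive. Then $G=Z\cdot O(n)$, so every conjugate of $\rho(\gamma)$ in $L$ is already conjugate to it under $O(n)$. All these conjugates therefore have the same lower right $2\times2$ block. Write any one of them, and a general element of $\mathfrak b$, as
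$$Y=\begin{pmatrix}A&B_1\\B_2&F\end{pmatrix},\qquad X=\begin{pmatrix}0&U\\-\Sigma U^T&0\end{pmatrix},$$
where $\Sigma=\diag(a,b)\neq0$ and $U$ is an arbitrary $n\times2$ matrix. Differentiating $e^{-tX}Ye^{tX}$, we see that the lower right block of $[Y,X]$ vanishes:
$$B_2U+\Sigma U^TB_1=0 .$$
For $U=(u,0)$, the $(2,1)$ entry shows that the second row of $B_2$ is zero. For $U=(0,u)$, the $(1,2)$ entry shows that the first row is zero. Then $\Sigma U^TB_1=0$ for all $U$, and so $B_1=0$.

Thus all conjugates of $\rho(\gamma)$ are block diagonal. Differentiating again, the upper right block $AU-UF$ of $[Y,X]$ vanishes for all $U$. Hence $Y$ is scalar. Its determinant is $\pm1$, so $\rho(\gamma)=\pm1$.

From the list of the groups $L$ we see that $-1\in L$ exactly when $|I|>1$. If $|I|\leqslant1$, then $C\cong\pi_1(M_0)$, which gives (b). If $|I|>1$, then $-1=\exp(\tau J)\diag(-1_n,1,1)$ acts on $M_0$ as the Reeb flow at time $\tau$. Moreover the Reeb orbit $\exp(tJ)o$, $0\leqslant t\leqslant2\tau$, generates $\pi_1(M_0)$. This group is $\Z$ for $I<-1$. For $I>1$ it is trivial if $n\geqslant2$, and is $\pi_1(SO(3))=\Z_2$ if $n=1$. This gives (a).
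\end{proof}

\begin{theorem}\label{main}
The complete, non-Sasakian, strongly locally $\varphi$-symmetric contact metric manifolds of dimension $2n+1$ are classified as follows.

\smallskip
a) They are exactly the quotients $M=\Gamma\backslash\tM(n,\kk,\mu)$, where $\kk<1$, $\mu\in\R$, and $\Gamma$ is a discrete subgroup of $G$ acting freely. The pair $(\kk,\mu)$ and the conjugacy class of $\Gamma$ form a complete set of invariants.

\smallskip
b) For $n\geqslant2$ and $I>-1$, they are exactly the $\mathcal D$-homothetic deformations of the unit tangent bundles of the complete $(n+1)$-dimensional orbifolds of constant curvature $c=(I-1)/(I+1)$ whose singular points are isolated.

\smallskip
c) $M$ is homogeneous if and only if $\Gamma\subset C$, and distinct subgroups of $C$ give non-isomorphic spaces. Thus, for given $\kk,\mu$ and $n\geqslant2$, the homogeneous spaces are:
\begin{itemize}
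\item $T_1S^{n+1}$ and $T_1\R P^{n+1}$, if $I>1$;
\item $\tM$ alone, if $-1\leqslant I\leqslant1$;
\item $\tM\cong\R^{2n+1}$ and the spaces $\langle\psi_{m\tau}\rangle\backslash\tM$, $m=1,2,\dots$, if $I<-1$.
\end{itemize}
\end{theorem}

\begin{proof}
a) By Theorem~\ref{char}, $M$ is a $(\kk,\mu)$-space, and the constants are unique because $h\neq0$. By Theorem~\ref{boeckx} and Proposition~\ref{model}, its universal covering is isomorphic to $\tM$, and the deck group is a discrete subgroup of $G$. Conversely, discrete subgroups of $G$ act properly discontinuously, because the isotropy is compact. An isomorphism between two quotients lifts to an element of $G$ conjugating the two subgroups, and conjugate subgroups give isomorphic quotients.

b) Let $\mathbb M$ be the simply connected space form of dimension $n+1$ and curvature $c$. Then $T_1\mathbb M$ is simply connected and has invariant $I$. By Theorem~\ref{boeckx}, $\tM$ is a $\mathcal D$-homothetic deformation of it. The isometry group of $\mathbb M$ acts transitively on $T_1\mathbb M$ by automorphisms, with isotropy $O(n)$, so it coincides with $G$. A discrete subgroup acts freely on $T_1\mathbb M$ exactly when its nontrivial elements have only isolated fixed points in $\mathbb M$.

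c) The automorphisms of $M$ are induced by the normalizer of $\Gamma$ in $G$. If $M$ is homogeneous, this normalizer is transitive on $\tM$, and so is its identity component. The latter centralizes the discrete group $\Gamma$, so $\Gamma\subset C$ by Lemma~\ref{center}. Conversely, if $\Gamma\subset C$, then $G^0$ acts transitively on $M$. Subgroups of the cyclic normal subgroup $C$ are normal in $G$, so distinct ones are not conjugate. The list follows from Lemma~\ref{center}.
\end{proof}

\begin{remark}
For $I<-1$, the space $SO_0(n,2)/SO(n)$ of \cite{LL} is the member $m=2$ of the last family. Part b) shows that the classification contains the space form problem for constant curvature, so discrete subgroups cannot be eliminated from part a).
\end{remark}

\section{Compact spaces}

The quotient $\Gamma\backslash\tM$ is compact if and only if $\Gamma$ is a cocompact lattice of $G$. We now describe these lattices, by classical methods, and determine when they exist.

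\begin{theorem}\label{structure}
Let $M=\Gamma\backslash\tM$ be compact, with $n\geqslant2$.
\begin{enumerate}[(1)]
\item If $I>1$, then $\Gamma$ is finite.
\item If $I=1$, then $M$ is finitely covered by $T^{n+1}\times S^n$.
\item If $|I|<1$, then $M$ is finitely covered by the unit tangent bundle of a compact hyperbolic manifold.
\item If $I=-1$, then $\Lambda=\Gamma\cap\R^{n,1}$ is a lattice of $\R^{n,1}$, on which a positive multiple of the Lorentz form is integral and anisotropic. The linear part $\Delta$ of $\Gamma$ has finite index in the stabilizer of $\Lambda$ in $O^+(n,1)$. A finite covering of $M$ is a $T^{n+1}$-bundle over a compact arithmetic hyperbolic $n$-manifold.
\item If $I<-1$, then $\Gamma\cap C$ has finite index in $C$, and $\bar\Gamma=\Gamma C/C$ is a cocompact lattice of $G/C$. The Reeb flow is periodic, and its orbit space is the Hermitian locally symmetric orbifold $\bar\Gamma\backslash B$.
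\end{enumerate}
\end{theorem}

\begin{proof}
In case (1) the group $G$ is compact. Cases (2) and (3) follow from Bieberbach's theorem and (L3). For the remaining cases put $\Gamma_0=\Gamma\cap G^0$, so that $G^0/\Gamma_0$ has a finite invariant measure.

(4) Let $V=\R^{n,1}$, and let $H$ be the closure of the image of $\Gamma_0$ in $S=G^0/V=SO_0(n,1)$. The measure pushes forward to $S/H$. The Lie algebra of $H$ is an ideal of $\mathfrak{so}(n,1)$ by (L1), and it is solvable by (L2). So it is zero. Hence $\Delta$ is a cocompact lattice of $O^+(n,1)$, and $V\Gamma$ is closed in $G$. Then $V/\Lambda\cong V\Gamma/\Gamma$ is closed in $G/\Gamma$, so it is compact. Thus $\Lambda$ is a lattice of $V$, and it is preserved by $\Delta$.

With respect to a basis of $\Lambda$, the quadratic forms invariant under $\Delta\cap S$ are the solutions of a linear system with integer coefficients. By (L1) they are $S$-invariant, so they are the multiples of the Lorentz form $\Phi$. Therefore a positive multiple of $\Phi$ is integral on $\Lambda$.

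Suppose that $\Phi(v)=0$ for some $0\neq v\in\Lambda$. Using boosts, choose $x_j\in S$ with $x_jv\to0$. By cocompactness, $x_j=y_j\delta_j$ with $\delta_j\in\Delta$ and $y_j$ in a fixed compact set. Then the nonzero vectors $\delta_jv\in\Lambda$ tend to $0$, which is absurd. So $\Phi$ is anisotropic on $\Lambda$.

The stabilizer of $\Lambda$ is discrete and contains the cocompact lattice $\Delta$, so the index is finite. After passing to a subgroup of finite index in $\Gamma$, we may assume that $\Delta$ is torsion-free. The projection $\R^{n,1}\times\HH^n\to\HH^n$ then induces a bundle $M\to\Delta\backslash\HH^n$ with fiber $V/\Lambda$.

(5) Here $C=\langle\psi_\tau\rangle$ is central in $G$. Choose an open neighborhood $\mathcal U$ of the identity in $G^0$ such that no commutator of two elements of $\mathcal U$ lies in $\Gamma\smallsetminus\{1\}$. Since $C$ is central, any two elements of $\Gamma\cap\mathcal UC$ commute. Hence the closure $H$ of the image of $\Gamma_0$ in $(G/C)^0$ has abelian identity component. By (L1), the Lie algebra of $H$ is an abelian ideal of $\mathfrak{so}(n,2)$, so it is zero.

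Thus $\bar\Gamma$ is discrete and cocompact. The discrete group $\Gamma C$ contains the cocompact lattice $\Gamma$, so $[C:\Gamma\cap C]=[\Gamma C:\Gamma]$ is finite. Consequently $\psi_{m\tau}\in\Gamma$ for some $m\geqslant1$.
\end{proof}

\begin{theorem}\label{existence}
Let $n\geqslant1$, $\kk<1$ and $\mu\in\R$. A compact contact metric $(\kk,\mu)$-space of dimension $2n+1$ exists if and only if $I\neq-1$ or $n\leqslant3$.
\end{theorem}

\begin{proof}
Suppose that $I=-1$ and $n\geqslant4$. By Theorem~\ref{structure}(4), a compact space would yield an anisotropic indefinite rational form in $n+1\geqslant5$ variables. This contradicts (L5).

For the converse, note that a torsion-free cocompact lattice of $L^0$ acts freely on $M_0$ with compact quotient. For $I>1$ we take the trivial group, and for $I=1$ a lattice of translations. For $|I|<1$ and for $I<-1$, such a lattice exists by (L3).

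Let $I=-1$ and $n\leqslant3$. Identify $\R^{n,1}$ with $\R^{n+1}$ endowed with
$$\Phi=x_1^2+\dots+x_n^2-7y^2 .$$
For a nonzero integer $y$, the number $7y^2$ has the form $4^i(8j+7)$, so it is not a sum of three squares. Thus $\Phi$ is anisotropic. By (L3) and (L4), there is a torsion-free subgroup $\Delta\subset SO(\Phi,\Z)$ which is a cocompact lattice of $SO_0(n,1)$. Then $\Delta\ltimes\Z^{n+1}$ is a torsion-free cocompact lattice of $L^0$.
\end{proof}

\begin{corollary}
On a compact manifold of dimension at least $5$, the pairs $(\kk,\mu)$ realized by non-Sasakian contact metric $(\kk,\mu)$-structures form either the empty set or exactly one of the five sets
$$\{I>1\},\quad\{I=1\},\quad\{|I|<1\},\quad\{I=-1\},\quad\{I<-1\}.$$
Which of the five occurs is determined by the fundamental group.
\end{corollary}

\begin{proof}
Within each of the five sets the pair $(G,O(n))$ does not change. So if one point of the set is realized on $\Gamma\backslash G/O(n)$, then all of them are.

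Let $r$ be the largest rank of a free abelian normal subgroup of $\Gamma$. We use Theorem~\ref{structure} and the last assertion of (L1). In case (1), $\Gamma$ is finite. In case (2), it is virtually abelian and $r=n+1$. In case (3), it is infinite and $r=0$. In case (4), it is not virtually abelian and $r\geqslant n+1$. In case (5), an abelian normal subgroup meets $G^0$ inside $C$, so $r=1$. These properties are mutually exclusive.
\end{proof}

We can also determine the compact spaces which admit a canonical fibration, namely the regular ones. Metrics on their base spaces are studied in \cite{ABK}.

\begin{corollary}
A compact space $M=\Gamma\backslash\tM$ with $n\geqslant2$ is regular if and only if either $I>1$ and $M$ is homogeneous, or $I<-1$ and $\bar\Gamma$ is torsion-free.
\end{corollary}

\begin{proof}
By \cite{BW}, regularity means that all Reeb orbits are closed with the same least period $T$. Assume this. Then $\psi_T\in\Gamma$. Since $\psi_T$ commutes with $G$, Lemma~\ref{center} gives $\psi_T\in C$. If $|I|\leqslant1$, then $C$ is trivial while the Reeb orbits of $\tM$ are not closed. Hence $|I|>1$.

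If $\gamma\in\Gamma$ fixes a point of $B$, then $\gamma x=\psi_tx$ for some $x\in\tM$ and $t\in\R$. It follows that $t\in T\Z$, and so $\gamma=\psi_t\in C$ because $\Gamma$ acts freely. For $I>1$, every element of $O(n+2)$ preserves an oriented plane, so it fixes a point of $B$. Hence $\Gamma\subset C$. For $I<-1$, the elements of $\bar\Gamma$ having a fixed point in $B$ are exactly those of finite order, by Cartan's fixed point theorem. Hence $\bar\Gamma$ is torsion-free.

Conversely, in both cases $\Gamma/(\Gamma\cap C)$ acts freely on $B$. So the Reeb flow makes $M$ a principal circle bundle over $\Gamma\backslash B$.
\end{proof}

\begin{remark}
The obstruction in Theorem~\ref{existence} is in fact Riemannian: for $n\geqslant4$ and $I=-1$, no compact Riemannian manifold is locally isometric to $\tM$. Indeed $\mu=2+2\lambda\neq0$, so the proof of Theorem~\ref{char} shows that $W$ has rank one. By Lemmas~\ref{axes}(c) and~\ref{distr}(a), an isometry of $\tM$ close to the identity preserves $\xi$ near $o$, and hence belongs to $G$. So $G^0$ is the identity component of the isometry group, which has finitely many components. A compact Riemannian quotient of $\tM$ would therefore be finitely covered by a compact $(\kk,\mu)$-space. This applies in particular to the Ricci soliton $(0,4)$-spaces of \cite{CHKTT} in dimension at least $9$.
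\end{remark}

\begin{thebibliography}{99}

\bibitem{ABK} S. Alape, A. Bhattacharya, D. Kulkarni, \emph{On certain rigidity results of compact regular $(\kappa,\mu)$-manifolds}, arXiv:2308.01576.

\bibitem{BFG} P. Bieliavsky, E. Falbel, C. Gorodski, \emph{The classification of simply-connected contact sub-Riemannian symmetric spaces}, Pacific J. Math. \textbf{188} (1999), 65--82.

\bibitem{Blair} D. E. Blair, \emph{Riemannian geometry of contact and symplectic manifolds}, 2nd ed., Progress in Mathematics 203, Birkh\"auser, 2010.

\bibitem{BKP} D. E. Blair, T. Koufogiorgos, B. J. Papantoniou, \emph{Contact metric manifolds satisfying a nullity condition}, Israel J. Math. \textbf{91} (1995), 189--214.

\bibitem{BlV} D. E. Blair, L. Vanhecke, \emph{Symmetries and $\varphi$-symmetric spaces}, T\^ohoku Math. J. \textbf{39} (1987), 373--383.

\bibitem{B99} E. Boeckx, \emph{A class of locally $\varphi$-symmetric contact metric spaces}, Arch. Math. (Basel) \textbf{72} (1999), 466--472.

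\bibitem{B00} E. Boeckx, \emph{A full classification of contact metric $(k,\mu)$-spaces}, Illinois J. Math. \textbf{44} (2000), 212--219.

\bibitem{B06} E. Boeckx, \emph{Contact-homogeneous locally $\varphi$-symmetric manifolds}, Glasgow Math. J. \textbf{48} (2006), 93--109.

\bibitem{BBV} E. Boeckx, P. Bueken, L. Vanhecke, \emph{$\varphi$-symmetric contact metric spaces}, Glasgow Math. J. \textbf{41} (1999), 409--416.

\bibitem{BC05} E. Boeckx, J. T. Cho, \emph{$\eta$-parallel contact metric spaces}, Differential Geom. Appl. \textbf{22} (2005), 275--285.

\bibitem{BC06} E. Boeckx, J. T. Cho, \emph{Locally symmetric contact metric manifolds}, Monatsh. Math. \textbf{148} (2006), 269--281.

\bibitem{BV} E. Boeckx, L. Vanhecke, \emph{Characteristic reflections on unit tangent sphere bundles}, Houston J. Math. \textbf{23} (1997), 427--448.

\bibitem{BW} W. M. Boothby, H. C. Wang, \emph{On contact manifolds}, Ann. of Math. \textbf{68} (1958), 721--734.

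\bibitem{Borel} A. Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology \textbf{2} (1963), 111--122.

\bibitem{CPV} G. Calvaruso, D. Perrone, L. Vanhecke, \emph{Homogeneity on three-dimensional contact metric manifolds}, Israel J. Math. \textbf{114} (1999), 301--321.

\bibitem{CM} B. Cappelletti Montano, \emph{The foliated structure of contact metric $(\kappa,\mu)$-spaces}, Illinois J. Math. \textbf{53} (2009), 1157--1172.

\bibitem{CHKTT} J. T. Cho, T. Hashinaga, A. Kubo, Y. Taketomi, H. Tamaru, \emph{Realizations of some contact metric manifolds as Ricci soliton real hypersurfaces}, arXiv:1702.07256.

\bibitem{DL} G. Dileo, A. Lotta, \emph{A classification of spherical symmetric $CR$ manifolds}, Bull. Aust. Math. Soc. \textbf{80} (2009), 251--274.

\bibitem{LL18} E. Loiudice, A. Lotta, \emph{On the classification of contact metric $(k,\mu)$-spaces via tangent hyperquadric bundles}, arXiv:1607.04082.

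\bibitem{LL} E. Loiudice, A. Lotta, \emph{Canonical fibrations of contact metric $(\kappa,\mu)$-spaces}, Pacific J. Math. \textbf{300} (2019), 39--63.

\bibitem{Morris} D. Witte Morris, \emph{Introduction to arithmetic groups}, Deductive Press, 2015.

\bibitem{Nomizu} K. Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. \textbf{72} (1960), 105--120.

\bibitem{PTV} F. Pr\"ufer, F. Tricerri, L. Vanhecke, \emph{Curvature invariants, differential operators and local homogeneity}, Trans. Amer. Math. Soc. \textbf{348} (1996), 4643--4652.

\bibitem{Rag} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{Serre} J.-P. Serre, \emph{A course in arithmetic}, Springer, 1973.

\bibitem{Singer} I. M. Singer, \emph{Infinitesimally homogeneous spaces}, Comm. Pure Appl. Math. \textbf{13} (1960), 685--697.

\bibitem{Tak} T. Takahashi, \emph{Sasakian $\varphi$-symmetric spaces}, T\^ohoku Math. J. \textbf{29} (1977), 91--113.

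\bibitem{Tricerri} F. Tricerri, \emph{Locally homogeneous Riemannian manifolds}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{50} (1992), 411--426.

\end{thebibliography}

\end{document}
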